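\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\RX}{\,\left]-\infty,+\infty\right]}
\newcommand{\scal}[2]{\left\langle{#1},{#2}\right\rangle}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\epi}{\operatorname{epi}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\closu}{\operatorname{cl}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\argmin}{\operatorname*{argmin}}
\newcommand{\bproj}[1]{\overleftarrow{P}_{\!#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{\sffamily Bregman Chebyshev sets for arbitrary Legendre functions}
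\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Bauschke, Wang, Ye and Yuan proved that a closed set with unique nearest points
for the Bregman distance of a $1$-coercive Legendre function is convex. We
determine the Chebyshev sets of every Legendre function on $\RR^J$. A closed
subset of the interior of the domain is Chebyshev exactly when any two of its
points are joined, within the set, by a path along which the Bregman distance to
every point is convex. Equivalently, the graph of the function over the set, plus
the recession cone of the epigraph, is convex. For connected sets the condition
is local. Versions for sets that are not closed, or that meet the boundary of the
domain, are included. When $J\geq2$, all Chebyshev sets are convex if and only if
the function is $1$-coercive. We also characterize right Chebyshev sets, in
particular those of the Kullback--Leibler divergence, and so answer questions of
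Bauschke, Macklem and Wang.
\end{abstract}

\section{Introduction}

We work in the Euclidean space $\RR^J$, with inner product $\scal{\cdot}{\cdot}$
and norm $\|\cdot\|$. By the theorem of Bunt and Motzkin, the sets in which every
point of $\RR^J$ has exactly one nearest point are the nonempty closed convex
sets. This is a finite-dimensional phenomenon: a recent preprint of Bardamov and
Skvortsov \cite{BS} gives a counterexample in every infinite-dimensional Hilbert
space.

Let $f\colon\RR^J\to\RX$ be a convex function of Legendre type, and put
$U:=\inte\dom f$. Its \emph{Bregman distance} is
\begin{equation}\label{eq:D}
D(x,y):=f(x)-f(y)-\scal{\nabla f(y)}{x-y}\qquad(x\in\RR^J,\ y\in U).
\end{equation}
A set $C\subset U$ is \emph{left Chebyshev} if $D(\cdot,y)$ has exactly one
minimizer over $C$ for each $y\in U$. It is \emph{right Chebyshev} if the same is
true of $D(x,\cdot)$ for each $x\in U$. The main theorem of Bauschke, Wang, Ye and
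Yuan \cite{BWYY} says that, if $f$ is $1$-coercive, a nonempty closed set
$C\subset U$ is left Chebyshev if and only if it is convex. They deduce that
$\nabla f(C)$ is convex for a right Chebyshev set $C$, provided that
$\dom f=\RR^J$ and $\closu\nabla f(C)\subset\inte\dom f^*$. These hypotheses exclude the
Itakura--Saito distance on both sides. They also exclude right Kullback--Leibler
projections, that is, maximum likelihood estimates. This paper answers the
question that remains:
\begin{quotation}\noindent
Which sets are Chebyshev when $f$ is an arbitrary Legendre function?
\end{quotation}
For a nonempty closed set $C\subset U$, Theorem~\ref{t:main} shows that each of the
following is equivalent to $C$ being left Chebyshev:
\begin{itemize}
\item the sum of $\{(x,f(x)):x\in C\}$ and the recession cone of $\epi f$ is convex;
\item any two points of $C$ are joined by a path $\gamma$ in $C$ such that
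$t\mapsto D(\gamma(t),y)$ is convex for all $y\in U$ at once.
\end{itemize}
When $f$ is $1$-coercive, the cone is a vertical ray and the paths are segments,
so we recover the theorem of \cite{BWYY}.

Bauschke, Macklem and Wang \cite[Section~3]{BMW} asked whether $1$-coercivity and
full domain are needed in the results of \cite{BWYY}; see also \cite{LOC}. They
asked further whether a nonquadratic $f$ with full domain can make every closed
convex set right Chebyshev, and how to describe the right Chebyshev sets of the
entropy. For $J\geq2$ we show that the first two conclusions fail for \emph{every}
$f$ that lacks the respective property (Theorem~\ref{t:sharp} and
Corollary~\ref{c:full}), and that no such nonquadratic $f$ exists
(Theorem~\ref{t:quad}). Theorem~\ref{t:KL} gives the description for the entropy.

The theorem of \cite{BWYY} has been carried to Banach spaces, under compactness
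assumptions, by Li, Song and Yao \cite{LSY}. Kan and Song \cite{KS} and Wang and
Themelis \cite{WT} have versions for proximal mappings with $1$-coercive $f$.
Soloviov \cite{Solo} and Volle and Hiriart-Urruty \cite{VH} obtain the convexity
of a function $g$ from the essential smoothness of $g^*$, or from the uniqueness of
the minimizers of its linear perturbations. The difficulty here is that uniqueness
is known only on a part of $\dom g^*$. The closest work without coercivity is that
of Luo, Meng, Wen and Yao \cite{LMWY} on Bregman suns and Chebyshev sets. We have
not had access to its text. We therefore claim no priority for the sun-type
condition in Theorem~\ref{t:main}(vi), for the mere existence of nonconvex
Chebyshev sets, or for Theorem~\ref{t:sharp}(i) and its dual form
Corollary~\ref{c:full}(i).

Several of our tools have classical models. The midpoint condition is Fan's
convexlike condition \cite{Fan}. The paths come from a fixed point version of
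Birkhoff's curve shortening, and the passage from local to global is an analogue
of the Tietze--Nakajima theorem. Two-point and normal-vector criteria for unique
Euclidean projection near a set go back to Federer \cite{Fed} and Vial \cite{Vial}.

Section~\ref{s:ass} fixes the setting. Section~\ref{s:tilt} treats linear
perturbations of a general function. The main theorem is proved in
Section~\ref{s:char}. Section~\ref{s:sharp} removes closedness and identifies the
role of coercivity, and Section~\ref{s:right} turns to right projections.

\medskip\noindent{\bf Notation:} $B$ is the closed unit ball. For a set $S$, we
write $\iota_S$ for its indicator function,
$\sigma_S:=\sup_{s\in S}\scal{s}{\cdot}$ for its support function, and
$\dist(\cdot,S)$ for the Euclidean distance to it. The Fenchel conjugate of $g$ is
$g^*$, and $g_s:=g-\scal{s}{\cdot}$. We abbreviate ``lower semicontinuous'' to lsc.
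A path is a continuous map defined on $[0,1]$.

\section{Standing Assumptions and Examples}\label{s:ass}

Unless stated otherwise, we assume only the following.
\begin{itemize}
\item[\bfseries A1] $f$ is proper, lsc, convex, and of Legendre type
\cite[Section~26]{Rock}.
\item[\bfseries A2] $C$ is a nonempty subset of $U$.
\end{itemize}
We put
\[
U^*:=\inte\dom f^*,\qquad K:=\epi\sigma_{U^*},\qquad
\widehat C:=\{(x,f(x)):x\in C\cap\dom f\},
\]
and $\bproj{C}(y):=\argmin_{x\in C}D(x,y)$. By \cite[Theorem~13.3]{Rock}, $K$ is
the recession cone of $\epi f$. It always contains the ray
$\{0\}\times[0,+\infty[$. It equals this ray exactly when $U^*=\RR^J$, which is
equivalent to $f$ being $1$-coercive: $f(x)/\|x\|\to+\infty$ as $\|x\|\to+\infty$.

\begin{example}\label{e:list}
The following Legendre functions are not $1$-coercive.
\begin{enumerate}
\item[(i)] $f(x)=\sum_je^{x_j}$, the conjugate of the Boltzmann--Shannon entropy.
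Here $U^*$ is the open positive orthant.
\item[(ii)] $f(X)=-\ln\det X$ on the positive definite matrices, in the space of
symmetric matrices with the trace inner product. Here $U^*=-U$. Diagonal matrices
give the Itakura--Saito distance.
\item[(iii)] $f(x)=\sqrt{1+\|x\|^2}$. Here $U^*=\inte B$ and $K$ is the Lorentz cone.
\end{enumerate}
\end{example}

\begin{fact}[Rockafellar {\cite[Theorem~26.5]{Rock}}]\label{f:leg}
The conjugate $f^*$ is of Legendre type, and $\nabla f\colon U\to U^*$ is a
homeomorphism whose inverse is $\nabla f^*$.
\end{fact}

\begin{fact}[Bauschke--Borwein {\cite[Theorem~3.12]{BB}}]\label{f:BB}
If a closed convex set meets $U$ and $y\in U$, then $D(\cdot,y)$ has a unique
minimizer over that set, and the minimizer lies in $U$.
\end{fact}

For $y\in U$ and $s=\nabla f(y)$ we have $D(\cdot,y)=f_s+f^*(s)$. So, up to
additive constants, the functions $D(\cdot,y)$ with $y\in U$ are the functions
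$f_s$ with $s\in U^*$. We use this without further comment, together with the
identity
\begin{equation}\label{eq:3pt}
f_{\nabla f(x)+v}(z)-f_{\nabla f(x)+v}(x)=D(z,x)-\scal{v}{z-x}
\qquad(x\in U,\ z,v\in\RR^J).
\end{equation}

\section{Linear Perturbations and Convexity}\label{s:tilt}

In this section $g\colon\RR^J\to\RX$ is proper and lsc, but need not be convex.
We fix a nonempty open convex set $V\subset\dom g^*$ and put $M(s):=\argmin g_s$
for $s\in V$. Note that $\inf g_s=-g^*(s)$ and that $g^*$ is continuous on $V$.
The first lemma is standard.

\begin{lemma}\label{l:usc}
\begin{enumerate}
\item[{\rm(i)}] For $s\in V$, the sublevel sets of $g_s$ are compact. Hence $M(s)$ is
nonempty and compact.
\item[{\rm(ii)}] If $s_n\to s$ in $V$ and $z_n\in M(s_n)$, then $(z_n)$ is bounded
and its cluster points lie in $M(s)$. Hence $M$ is continuous if it is
single-valued.
\end{enumerate}
\end{lemma}
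\begin{proof}
Choose $\varepsilon>0$ with $s+2\varepsilon B\subset V$, and let $\beta$ be the
maximum of $g^*$ on this ball. For $s'\in s+\varepsilon B$ and $e\in B$ we have
$g(x)\geq\scal{s'+\varepsilon e}{x}-\beta$. Thus
$g_{s'}(x)\geq\varepsilon\|x\|-\beta$, which gives (i). Since
$g_{s_n}(z_n)=-g^*(s_n)\to-g^*(s)$, it also shows that $(z_n)$ is bounded. By lower
semicontinuity, each cluster point $z$ satisfies $g_s(z)\leq-g^*(s)$.
\end{proof}

The next lemma produces one point that does as well as a given convex combination
for a whole family of perturbations.

\begin{lemma}\label{l:key}
Suppose that $M(s)$ is convex for every $s\in V$. Let $S\subset V$ be nonempty,
compact and convex, and let $m\in\RR^J$.
\begin{enumerate}
\item[{\rm(i)}] There is a pair $(s,z)$ such that
\begin{equation}\label{eq:VI}
s\in S,\qquad z\in M(s),\qquad\scal{m-z}{s'-s}\leq0\quad\forall s'\in S.
\end{equation}
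\item[{\rm(ii)}] If \eqref{eq:VI} holds and $m=\sum_i\lambda_ia_i$ is a convex
combination of points of $\dom g$, then
$g_{s'}(z)\leq\sum_i\lambda_ig_{s'}(a_i)$ for every $s'\in S$.
\item[{\rm(iii)}] If $M$ is single-valued, then \eqref{eq:VI} determines
$z=:R_S(m)$ uniquely, and $R_S\colon\RR^J\to M(S)$ is continuous.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): Let $s$ maximize $\scal{\cdot}{m}-g^*$ over $S$. Fix $s'\in S$. For
$0<t\leq1$, put $s_t:=s+t(s'-s)$ and pick $z_t\in M(s_t)$. Then
\[
\scal{s_t-s}{m}\leq g^*(s_t)-g^*(s)\leq\scal{s_t-s}{z_t},
\]
so $\scal{m-z_t}{s'-s}\leq0$. Letting $t\downarrow0$ and using
Lemma~\ref{l:usc}(ii), we find $z\in M(s)$ with $\scal{m-z}{s'-s}\leq0$. Therefore
\[
\max_{s'\in S}\ \min_{z\in M(s)}\scal{m-z}{s'-s}\leq0 .
\]
Both sets are compact and convex, and the function is affine in each variable.
By von Neumann's minimax theorem, a single $z$ works for all $s'$.

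(ii): By \eqref{eq:VI},
\[
g_{s'}(z)=g_s(z)-\scal{s'-s}{z}\leq\sum_i\lambda_ig_s(a_i)-\scal{s'-s}{m}
=\sum_i\lambda_ig_{s'}(a_i).
\]

(iii): Let $(s,z)$ and $(s',z')$ both satisfy \eqref{eq:VI}. Adding the two
inequalities gives
\[
0\geq\scal{s'-s}{z'-z}=[g_s(z')-g_s(z)]+[g_{s'}(z)-g_{s'}(z')].
\]
Both brackets are nonnegative, so $z'\in M(s)=\{z\}$. Now let $m_n\to m$, with
corresponding pairs $(s_n,z_n)$. These pairs lie in the compact set
$S\times M(S)$, and each of their cluster points satisfies \eqref{eq:VI} for $m$.
Hence $z_n\to R_S(m)$.
\end{proof}

\begin{theorem}\label{t:tilt}
The set $E:=\epi g+\epi\sigma_V$ is closed, and the following are equivalent.
\begin{enumerate}
\item[{\rm(i)}] $M(s)$ is convex for every $s\in V$.
\item[{\rm(ii)}] $E$ is convex.
\item[{\rm(iii)}] For all $a,b\in\dom g$ there is $z\in\dom g$ such that
$g_s(z)\leq\frac12g_s(a)+\frac12g_s(b)$ for every $s\in V$.
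\end{enumerate}
In this case, for every convex combination $\sum_i\lambda_ia_i$ of points of
$\dom g$ there is $z\in\dom g$ with
\begin{equation}\label{eq:comb}
g_s(z)\leq\sum_i\lambda_ig_s(a_i)\qquad\forall s\in V.
\end{equation}
\end{theorem}
\begin{proof}
A point $(m,r)$ lies in $E$ if and only if $g(z)+\sigma_V(m-z)\leq r$ for some
$z$, that is, if and only if some $z$ satisfies
\begin{equation}\label{eq:wit}
g_s(z)\leq r-\scal{s}{m}\qquad\forall s\in V.
\end{equation}
Call such a $z$ a witness for $(m,r)$. Witnesses for a convergent sequence in $E$
are bounded, by Lemma~\ref{l:usc}(i). As $g$ is lsc, any of their cluster points
is a witness for the limit. So $E$ is closed.

Assume (i). Write $V$ as the union of an increasing sequence of nonempty compact
convex sets $S_n$. Lemma~\ref{l:key} gives points $z_n$ that satisfy the
inequality in \eqref{eq:comb} for all $s\in S_n$. Taking one $s\in S_1$ shows that
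$(z_n)$ is bounded, and any cluster point satisfies \eqref{eq:comb}. If the $a_i$
are witnesses for points $(m_i,r_i)\in E$, then this cluster point is a witness
for $\sum_i\lambda_i(m_i,r_i)$. Thus (ii) holds.

(ii)$\Rightarrow$(iii): Take a witness for the midpoint of $(a,g(a))$ and
$(b,g(b))$.

(iii)$\Rightarrow$(i): Let $a,b\in M(s_0)$ and take $z$ as in (iii). The affine
function
\begin{equation}\label{eq:aff}
s\mapsto\tfrac12g_s(a)+\tfrac12g_s(b)-g_s(z)
\end{equation}
is nonnegative on the open set $V$ and nonpositive at $s_0\in V$. So it vanishes
identically, which gives $\frac12(a+b)=z\in M(s_0)$. Being closed, $M(s_0)$ is
convex.
\end{proof}

For $V=\RR^J$ we have $E=\epi g$, and Theorem~\ref{t:tilt} reduces to a known
criterion for the convexity of $g$; compare \cite{Solo,VH,WT}.

\section{Characterizations of Left Chebyshev Sets}\label{s:char}

\begin{definition}\label{d:main}
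\begin{enumerate}
\item[(i)] A point $z$ is a \emph{left midpoint} of $a,b\in U$ if
$D(z,y)\leq\frac12D(a,y)+\frac12D(b,y)$ for every $y\in U$. Equivalently,
\[
f(z)+\sigma_{U^*}\big(\tfrac12(a+b)-z\big)\leq\tfrac12f(a)+\tfrac12f(b).
\]
\item[(ii)] A path $\gamma$ in $U$ is \emph{left convex} if
$t\mapsto D(\gamma(t),y)$ is convex for every $y\in U$.
\item[(iii)] $C$ is \emph{left boundedly compact} if $\{x\in C:D(x,y)\leq r\}$ is
compact for all $y\in U$ and $r\in\RR$.
\end{enumerate}
\end{definition}

Since $(f+\iota_C)^*\leq f^*$, Lemma~\ref{l:usc}(i) shows that $C$ is left
boundedly compact if and only if $f+\iota_C$ is lsc. This holds whenever $C$ is
closed, as is assumed in \cite{BWYY}. It also holds when $\dom f$ is open and $C$
is closed relative to $U$.

We need a mountain pass lemma that involves no differentiability.

\begin{lemma}\label{l:pass}
Let $C$ be connected, and let $\varphi\colon C\to\RR$ be continuous with compact
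sublevel sets. Suppose that each $x\in C$ has a neighborhood $W_x$ in $C$ such that
any distinct $a,b\in W_x$ are joined by a path $\gamma$ in $C$ with
\begin{equation}\label{eq:dip}
\varphi(\gamma(t))<\max\{\varphi(a),\varphi(b)\}\qquad(0<t<1).
\end{equation}
Then $\varphi$ has exactly one minimizer.
\end{lemma}
\begin{proof}
A minimizer exists by compactness. Suppose that $p\neq q$ are minimizers. The path
components of $C$ are open, so $C$ is path connected. Hence $p$ and $q$ lie in one
connected component $L_r$ of $\{\varphi\leq r\}$ when $r$ is large. Let $\tau$ be
the infimum of such $r$. The set $L:=\bigcap_{r>\tau}L_r$ is a nested intersection
of compact connected sets, so it is connected. It contains $p$ and $q$, and
$\varphi\leq\tau$ on $L$.

Put $O:=\{\varphi<\tau\}$. No point $x\in L$ is isolated in $L$. Joining $x$ to
another point of $L\cap W_x$, we see from \eqref{eq:dip} that $x\in\closu O$. In
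particular $O\neq\varnothing$, so the minimizers $p,q$ lie in $O$. Let $O_1$ be the
path component of $O$ that contains $p$, and put $O_2:=O\setminus O_1$. The maximum
of $\varphi$ along a path in $O$ is less than $\tau$, so $q\in O_2$.

The closed sets $\closu O_1$ and $\closu O_2$ cover $L$, and both meet $L$. Hence
they share a point $x\in L$. Then $W_x$ contains points $a\in O_1$ and $b\in O_2$.
By \eqref{eq:dip} these are joined by a path in $O$, a contradiction.
\end{proof}

Recall that $v$ is a \emph{regular normal} to $C$ at $x\in C$ if
$\scal{v}{c-x}\leq o(\|c-x\|)$ as $c\to x$ in $C$. We come to the main result.

\begin{theorem}[Characterizations of left Chebyshev sets]\label{t:main}
Suppose that $C$ is closed or, more generally, left boundedly compact. Then the
following are equivalent.
\begin{enumerate}
\item[{\rm(i)}] $C$ is left Chebyshev.
\item[{\rm(ii)}] $\widehat C+K$ is convex.
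\item[{\rm(iii)}] Any two points of $C$ have a left midpoint in $C$.
\item[{\rm(iv)}] Any two points of $C$ are joined by a Lipschitz left convex path
in $C$.
\item[{\rm(v)}] $C$ is connected, and each point of $C$ has a neighborhood $W$ such
that any two points of $C\cap W$ have a left midpoint in $C$.
\item[{\rm(vi)}] If $x\in C$, $y\in U$, and $\nabla f(y)-\nabla f(x)$ is a regular
normal to $C$ at $x$, then $x\in\bproj{C}(y)$.
\end{enumerate}
The word ``Lipschitz'' may be omitted from {\rm(iv)}.
\end{theorem}
\begin{proof}
We use Section~\ref{s:tilt} with $g=f+\iota_C$ and $V=U^*$. Then
$E=\widehat C+K$ and $M(\nabla f(y))=\bproj{C}(y)\neq\varnothing$. Since $f$ is
strictly convex on $U$, the set $\bproj{C}(y)$ is convex if and only if it is a
singleton. So Theorem~\ref{t:tilt} gives
(i)$\Leftrightarrow$(ii)$\Leftrightarrow$(iii).

(i)$\Rightarrow$(iv): Fix $a,b\in C$ and $s_0\in U^*$. The set
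\[
A:=\big\{x\in C:f_{s_0}(x)\leq\max\{f_{s_0}(a),f_{s_0}(b)\}\big\}
\]
is a compact subset of $U$. Choose $\rho>0$ with $\nabla f(A)+\rho B\subset U^*$,
and put
\[
\beta:=\max_{x,x'\in A}\big(D(x',x)+\rho\|x'-x\|\big).
\]
Write $U^*$ as the union of an increasing sequence of compact convex sets $S_n$,
each containing $s_0$ and $\nabla f(A)+\rho B$.

\emph{Step 1: discrete paths.} Let $n\geq2$, and let $Q$ be the compact convex set
$\conv M(S_n)$. With $x_0:=a$ and $x_n:=b$, consider the map
\[
Q^{n-1}\to Q^{n-1}\colon(x_i)_{i=1}^{n-1}\mapsto
\Big(R_{S_n}\big(\tfrac12(x_{i-1}+x_{i+1})\big)\Big)_{i=1}^{n-1}.
\]
It is continuous by Lemma~\ref{l:key}(iii), so Brouwer's theorem gives a fixed
point. Its entries lie in $M(S_n)\subset C$. By Lemma~\ref{l:key}(ii),
\begin{equation}\label{eq:disc}
f_s(x_i)\leq\tfrac12f_s(x_{i-1})+\tfrac12f_s(x_{i+1})\qquad(0<i<n,\ s\in S_n).
\end{equation}
Thus $(f_s(x_i))_{i=0}^n$ is a convex sequence. Taking $s=s_0$ shows that every
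$x_i$ lies in $A$.

\emph{Step 2: a bound on the steps.} Let $0\leq i\leq n/2$. By \eqref{eq:disc},
\[
f_s(x_{i+1})-f_s(x_i)\leq\frac{f_s(b)-f_s(x_i)}{n-i}\qquad\forall s\in S_n.
\]
Take $s=\nabla f(x_i)+v$, where $\|v\|=\rho$ and
$\scal{v}{x_{i+1}-x_i}=-\rho\|x_{i+1}-x_i\|$. By \eqref{eq:3pt}, the left side is at
least $\rho\|x_{i+1}-x_i\|$ and the right side is at most $\beta/(n-i)$. Hence
\begin{equation}\label{eq:step}
\|x_{i+1}-x_i\|\leq\frac{2\beta}{\rho n}.
\end{equation}
The same argument for the reversed sequence gives \eqref{eq:step} when $n/2<i<n$.

\emph{Step 3: the limit.} Write $x_i^n$ for the points just found. Let $\gamma_n$
be the piecewise affine path with $\gamma_n(i/n)=x_i^n$. By \eqref{eq:step} and the
Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a Lipschitz path
$\gamma$ from $a$ to $b$. Along this subsequence, $x^n_{\lfloor nt\rfloor}$ and
$x^n_{\lceil nt\rceil}$ tend to $\gamma(t)$, so $\gamma(t)\in A\subset C$. Fix
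$s\in U^*$. For large $n$, the piecewise affine function with values $f_s(x_i^n)$
at $i/n$ is convex, by \eqref{eq:disc}. Since $f$ is continuous on $A$, these
functions converge pointwise to $f_s\circ\gamma$. So $f_s\circ\gamma$ is convex.

(iv)$\Rightarrow$(v): If $\gamma$ is any left convex path, Lipschitz or not, then
$\gamma(\frac12)$ is a left midpoint of its endpoints.

(v)$\Rightarrow$(i): Let $x\in C$. For $r>0$, the sets
$\{c\in C:D(c,x)\leq r\}$ are compact neighborhoods of $x$ in $C$, and their
intersection is $\{x\}$. So one of them, say $W_x$, lies in the neighborhood given
by (v). Taking $y=x$ in Definition~\ref{d:main}(i) shows that a left midpoint in
$C$ of two points of $W_x$ lies in $W_x$. Thus the compact set $W_x$ satisfies
(iii). By what we have proved, it satisfies (iv).

Let $\gamma$ be a left convex path in $W_x$ between distinct points $a$ and $b$,
and put $z:=\gamma(\frac12)$. The affine function \eqref{eq:aff} is nonnegative on
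$U^*$. If it vanished at a point of $U^*$, it would vanish identically. Then
$z=\frac12(a+b)$ and $f(z)=\frac12f(a)+\frac12f(b)$, contrary to strict convexity.
So, for each $s\in U^*$, the convex function $f_s\circ\gamma$ lies strictly below
its chord at $\frac12$, and therefore on all of $]0,1[$. Hence \eqref{eq:dip} holds for
$\varphi=f_s|_C$, and Lemma~\ref{l:pass} gives (i).

(iv)$\Rightarrow$(vi): Put $v:=\nabla f(y)-\nabla f(x)$. Given $b\in C$, take a
Lipschitz left convex path $\gamma$ in $C$ from $x$ to $b$. By \eqref{eq:3pt},
\[
t\big(D(b,y)-D(x,y)\big)\geq D(\gamma(t),y)-D(x,y)
\geq-\scal{v}{\gamma(t)-x}\geq-o(t).
\]
Dividing by $t$ and letting $t\downarrow0$ gives $D(b,y)\geq D(x,y)$.

(vi)$\Rightarrow$(i): Let $a,b\in\bproj{C}(y)$ and $v:=\nabla f(y)-\nabla f(a)$. By
\eqref{eq:3pt}, $\scal{v}{c-a}\leq D(c,a)$ for $c\in C$, with equality at $c=b$.
Since $D(c,a)=o(\|c-a\|)$, all positive multiples of $v$ are regular normals at
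$a$. For small $\varepsilon>0$ we have $\nabla f(a)+(1+\varepsilon)v\in U^*$. So
(vi) and \eqref{eq:3pt} give
\[
D(b,a)\geq(1+\varepsilon)\scal{v}{b-a}=(1+\varepsilon)D(b,a).
\]
Hence $D(b,a)=0$ and $a=b$.
\end{proof}

For smooth sets the criterion becomes a pointwise bound on curvature. If $C$ is a
$C^2$ submanifold, let $T_x$ be its tangent space at $x$ and $\mathrm{II}_x$ its
Euclidean second fundamental form. Thus $\mathrm{II}_x(w,w)$ is the normal
component of $c''(0)$ for any $C^2$ curve $c$ in $C$ with $c(0)=x$ and $c'(0)=w$.
The sufficiency proof below parallels the Morse-theoretic uniqueness argument of
M\"akel\"ainen, Schmidt and Styan \cite{MSS}.

\begin{corollary}\label{c:curv}
Suppose that $f$ is $C^2$ on $U$ with positive definite Hessian. Let $C$ be a
connected, left boundedly compact, embedded $C^2$ submanifold without boundary.
Then $C$ is left Chebyshev if and only if
\begin{equation}\label{eq:curv}
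\scal{v}{\mathrm{II}_x(w,w)}\leq\scal{\nabla^2f(x)w}{w}
\end{equation}
whenever $x\in C$, $w\in T_x$, $v\perp T_x$ and $\nabla f(x)+v\in U^*$.
\end{corollary}
\begin{proof}
Let $s\in U^*$. A point $x$ is critical for $f_s|_C$ exactly when
$v:=s-\nabla f(x)$ is orthogonal to $T_x$. The Hessian of $f_s|_C$ at such a point
is the form
\[
w\mapsto\scal{\nabla^2f(x)w}{w}-\scal{v}{\mathrm{II}_x(w,w)}.
\]
If $C$ is left Chebyshev, then $x$ is a minimizer by Theorem~\ref{t:main}(vi), and
\eqref{eq:curv} follows.

Conversely, assume \eqref{eq:curv}. It also applies to $(1+\varepsilon)v$ for small
$\varepsilon>0$, so it is strict for $w\neq0$. Hence, near each critical point,
$f_s|_C$ is strictly convex in a chart. Near any other point $x$ there are
coordinates $\xi$, centered at $x$, with $f_s=f_s(x)+\xi_1$. The local change of
variables $\xi=(u_1+\|u\|^2,u_2,u_3,\dots)$ makes $f_s$ strictly convex there too.
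Segments in these charts satisfy \eqref{eq:dip}, so Lemma~\ref{l:pass} applies.
\end{proof}

\begin{example}[Hyperbolic space]
Let $f(x)=\sqrt{1+\|x\|^2}$. Its graph is the hyperboloid model of hyperbolic
space, with metric $d$ given by $\cosh d(x,y)=f(x)f(y)-\scal{x}{y}$. Since
$D(x,y)=(\cosh d(x,y)-1)/f(y)$, the left Chebyshev sets are the Chebyshev sets of
the metric $d$. If $m$ is the geodesic midpoint of $a$ and $b$, then
\[
\tfrac12\cosh d(a,y)+\tfrac12\cosh d(b,y)=\cosh\big(\tfrac12d(a,b)\big)\cosh d(m,y).
\]
Moreover, $\sup_y\cosh d(z,y)/\cosh d(m,y)=e^{d(z,m)}$. Indeed, the triangle
inequality gives the upper bound, and it is approached as $y$ tends to infinity
along a ray from $z$ through $m$. So Theorem~\ref{t:main} says that a nonempty
closed subset $C$ of hyperbolic space is Chebyshev if and only if
\[
d(m,C)\leq\ln\cosh\big(\tfrac12d(a,b)\big)\qquad\forall a,b\in C.
\]
\end{example}

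\section{Closedness and Coercivity}\label{s:sharp}

We first allow $C$ to leave $U$, so A2 is dropped in the next statement only.

\begin{proposition}\label{p:bdry}
Let $C\subset\RR^J$ be closed and meet $\dom f$. Then $\bproj{C}(y)$ is convex for
every $y\in U$ if and only if $\widehat C+K$ is convex. If $f$ is strictly convex
on $\dom f$, this happens if and only if $\bproj{C}(y)$ is a singleton for every
$y\in U$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{l:usc} and Theorem~\ref{t:tilt} to $g=f+\iota_C$ and $V=U^*$. For
the second claim, note that $f$ is affine on any segment contained in
$\bproj{C}(y)$.
\end{proof}

We now return to $C\subset U$ and make no topological assumption on $C$. This
matters for right projections, because $\nabla f(C)$ need not be closed when $C$ is.

\begin{theorem}[Arbitrary subsets of $U$]\label{t:arb}
The set $C$ is left Chebyshev if and only if $\bproj{C}(y)\neq\varnothing$ for
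every $y\in U$ and $\closu(\widehat C+K)$ is convex. In this case $C$ is closed
relative to $U$, the map $\bproj{C}$ is continuous, and $C$ is connected.
\end{theorem}
\begin{proof}
We may assume that $\bproj{C}(y)\neq\varnothing$ for every $y\in U$. If
$y\in U\cap\closu C$, then $\inf_CD(\cdot,y)=0$. This infimum is attained, so
$y\in C$. Thus $C$ is closed relative to $U$, as in \cite[Lemma~7.2]{BWYY}.

Let $g$ be the lsc hull of $f+\iota_C$, and let $V=U^*$. Then
$f\leq g\leq f+\iota_C$, $\dom g\subset\closu C$, and $\inf g_s=\inf_Cf_s$ for
every $s$. We claim that
\begin{equation}\label{eq:same}
M(\nabla f(y))=\bproj{C}(y)\qquad\forall y\in U.
\end{equation}
Since $g=f$ on $C$, it suffices to show that $M(s)\subset U$ for $s\in U^*$.
Suppose that $b\in M(s)\setminus U$. There is a vector $e$ with
$\scal{e}{c-b}<0$ for all $c\in U$, and we may scale it so that $s+e\in U^*$. Every
$c\in C$ then satisfies
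\[
f_{s+e}(c)=f_s(c)-\scal{e}{c}>g_s(b)-\scal{e}{b}=g_{s+e}(b)\geq\inf_Cf_{s+e}.
\]
So $\nabla f^*(s+e)$ has no nearest point in $C$, a contradiction. This proves
\eqref{eq:same}.

Since $\epi g=\closu\epi(f+\iota_C)$, the closed set $E=\epi g+K$ lies between
$\widehat C+K$ and its closure. Hence $E=\closu(\widehat C+K)$. The equivalence
now follows from \eqref{eq:same}, Theorem~\ref{t:tilt}, and the strict convexity
of $f$ on $U$. Finally, $\bproj{C}$ is continuous by Lemma~\ref{l:usc}(ii), and
$C=\bproj{C}(U)$.
\end{proof}

\begin{example}[Gaussian models]
Let $f=-\ln\det$. Its domain is open, so Theorems~\ref{t:main} and~\ref{t:arb}
cover every set $C$ of positive definite matrices. Regard $C$ as a set of inverse
covariance matrices. Maximum likelihood estimation from a sample covariance $S$
minimizes $f_{-S}(X)=\operatorname{tr}(SX)-\ln\det X$ over $C$. So the estimate
exists and is unique for every $S\succ0$ if and only if $C$ is closed relative to
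$U$ and, for all $X,Y\in C$, some $Z\in C$ satisfies
\[
Z\preceq\tfrac12(X+Y)\qquad\text{and}\qquad\det Z\geq\sqrt{\det X\det Y}.
\]
\end{example}

The next example shows that the closure in Theorem~\ref{t:arb} is needed, and that
the hypothesis of Theorem~\ref{t:main} cannot be weakened to relative closedness.

\begin{example}
Let $f(x)=e^{x_1}+e^{x_2}-2\sqrt{x_3}+x_4^2-2$ on $\{x\in\RR^4:x_3\geq0\}$. Then
$U^*=\{s:s_1>0,\ s_2>0,\ s_3<0\}$. On $Q:=[0,1]\times[-1,1]$ define
\[
q(u,t):=\tfrac12\big(e^{-u^2/2}+e^u-2+t^2\big),\qquad
\psi(u,t):=\big(-\tfrac12u^2,\ u,\ q(u,t)^2,\ t\big).
\]
The function $q$ is convex, because $(u^2-1)e^{-u^2/2}+e^u\geq0$ for $u\geq0$. It
vanishes at the origin and is positive elsewhere in $Q$. Hence
$C:=\psi(Q\setminus\{(0,0)\})\subset U$. Since $f\circ\psi=0$,
\[
f_s(\psi(u,t))=\tfrac12s_1u^2-s_2u-s_3\,q(u,t)^2-s_4t .
\]
Let $s\in U^*$. All four terms are convex, the first is strictly convex in $u$,
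and the third is strictly convex in $t$. So the sum has a unique minimizer in $Q$.
This minimizer is not the origin, where the derivative in $u$ is $-s_2<0$. Thus
$C$ is left Chebyshev. Now suppose that $\psi(u,t)$ is a left midpoint of
$\psi(0,1)$ and $\psi(0,-1)$. Then $f_s(\psi(u,t))\leq-s_3/4$ for all $s\in U^*$.
Letting $s_1\to+\infty$ gives $u=0$, and varying $s_4$ gives $t=0$. So these two
points have no left midpoint in $C$, and $\widehat C+K$ is not convex.
\end{example}

The size of $U^*$ controls how far a Chebyshev set can be from convex.

\begin{corollary}\label{c:quant}
Let $C$ be left Chebyshev, and let $m=\sum_i\lambda_ia_i$ be a convex combination
of points of $C$. If $\rho>0$ and $\nabla f(m)+\rho B\subset U^*$, then
\begin{equation}\label{eq:quant}
\dist(m,C)\leq\frac1\rho\Big(\sum_i\lambda_if(a_i)-f(m)\Big).
\end{equation}
The right side cannot be multiplied by any universal constant less than $1$.
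\end{corollary}
\begin{proof}
Take $g$ as in the proof of Theorem~\ref{t:arb}, and take
$z\in\dom g\subset\closu C$ satisfying \eqref{eq:comb}. We have $f(z)\leq g(z)$ and
$g(a_i)=f(a_i)$. So \eqref{eq:3pt} gives, for every $v\in\rho B$,
\[
D(z,m)-\scal{v}{z-m}\leq\sum_i\lambda_if(a_i)-f(m).
\]
Maximizing over $v$ yields \eqref{eq:quant}.

For sharpness, let $f(x)=\sqrt{1+\|x\|^2}$ on $\RR^2$ and
$C=\{(t^2/2,t):t\in\RR\}$. This set is left Chebyshev, since
$f_s(t^2/2,t)=1+(1-s_1)t^2/2-s_2t$ and $s_1<1$ on $U^*$. For $0<u\leq1$, the points
$(u,\pm\sqrt{2u})$ have midpoint $m=(u,0)$, and $\dist(m,C)=u$. The bracket in
\eqref{eq:quant} equals $1+u-\sqrt{1+u^2}\leq u$, and every positive
$\rho<1-u/\sqrt{1+u^2}$ is allowed. Now let $u\downarrow0$.
\end{proof}

\begin{theorem}[Coercivity is necessary and sufficient]\label{t:sharp}
\leavevmode
\begin{enumerate}
\item[{\rm(i)}] If $f$ is $1$-coercive or $J=1$, then $C$ is left Chebyshev if and
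only if it is convex and closed relative to $U$.
\item[{\rm(ii)}] If $f$ is not $1$-coercive and $J\geq2$, then every nonempty open
subset of $U$ contains a compact nonconvex left Chebyshev set.
\end{enumerate}
\end{theorem}
\begin{proof}
(i): Let $C$ be left Chebyshev. By Theorem~\ref{t:arb} it is relatively closed and
connected, hence convex if $J=1$. If $U^*=\RR^J$, letting $\rho\to+\infty$ in
\eqref{eq:quant} gives $\conv C\subset U\cap\closu C=C$. For the converse, apply
Fact~\ref{f:BB} to $\closu C$.

(ii): The open convex set $U^*$ is not $\RR^J$. So there are $d\neq0$ and
$\kappa\in\RR$ with $\scal{s}{d}<\kappa$ for all $s\in U^*$. Fix $x_0$ in the given
open set and a vector $e$ linearly independent of $d$. On the open convex set of
pairs $(t,u)$ with $x_0+te+ud\in U$, the function
\[
h(t,u):=f(x_0+te+ud)-\kappa u
\]
is $C^1$ and strictly convex, and $\partial h/\partial u<0$. The implicit function
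theorem gives a $C^1$ function $u$ on some $[-\delta,\delta]$ with $u(0)=0$ and
$h(t,u(t))=f(x_0)$. At interior points of a chord of the graph of $u$ we have
$h<f(x_0)$, so these points lie strictly above the graph. Thus $u$ is strictly
convex, and the compact arc traced by $\gamma(t):=x_0+te+u(t)d$ is not convex. For
small $\delta$ it lies in the given open set. For $s\in U^*$, the function
\[
f_s(\gamma(t))=f_s(x_0)-t\scal{s}{e}+\big(\kappa-\scal{s}{d}\big)u(t)
\]
is strictly convex in $t$. So it has exactly one minimizer in $[-\delta,\delta]$.
\end{proof}

\section{Right Bregman Projections}\label{s:right}

Write $D_{f^*}$ for the Bregman distance of $f^*$. For $x,y\in U$,
\begin{equation}\label{eq:dual}
D(x,y)=f(x)+f^*(\nabla f(y))-\scal{\nabla f(y)}{x}=D_{f^*}(\nabla f(y),\nabla f(x)).
\end{equation}
As observed in \cite[Proposition~7.1]{BWYY}, it follows that $C$ is right Chebyshev
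for $f$ if and only if $\nabla f(C)$ is left Chebyshev for $f^*$. Define
\emph{right midpoints}, \emph{right convex paths} and \emph{right boundedly compact
sets} by exchanging the arguments of $D$ in Definition~\ref{d:main}. Put
\[
G:=\{(s,f^*(s)):s\in\nabla f(C)\}+\epi\sigma_U .
\]

\begin{theorem}[Characterizations of right Chebyshev sets]\label{t:right}
The set $C$ is right Chebyshev if and only if $D(x,\cdot)$ attains its infimum over
$C$ for every $x\in U$ and $\closu G$ is convex. In this case $C$ is closed
relative to $U$. If $C$ is right boundedly compact, the following are equivalent.
\begin{enumerate}
\item[{\rm(i)}] $C$ is right Chebyshev.
\item[{\rm(ii)}] $G$ is convex.
\item[{\rm(iii)}] Any two points of $C$ have a right midpoint in $C$.
\item[{\rm(iv)}] Any two points of $C$ are joined by a right convex path in $C$.
\item[{\rm(v)}] $C$ is connected, and each point of $C$ has a neighborhood $W$ such
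that any two points of $C\cap W$ have a right midpoint in $C$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Theorems~\ref{t:arb} and~\ref{t:main} to $f^*$ and $\nabla f(C)$. By
\eqref{eq:dual} and Fact~\ref{f:leg}, the homeomorphism $\nabla f$ carries each right
notion for $f$ to the corresponding left notion for $f^*$.
\end{proof}

In the same way, Theorem~\ref{t:sharp} gives the following. It shows that the
closure hypothesis of \cite[Theorem~7.3]{BWYY} is superfluous, and that full domain
cannot be replaced by any weaker condition on $f$.

\begin{corollary}\label{c:full}
\begin{enumerate}
\item[{\rm(i)}] If $\dom f=\RR^J$, then $C$ is right Chebyshev if and only if $C$
is closed and $\nabla f(C)$ is convex.
\item[{\rm(ii)}] If $\dom f\neq\RR^J$ and $J\geq2$, there is a compact right
Chebyshev set $C$ for which $\nabla f(C)$ is not convex.
\end{enumerate}
\end{corollary}

We can now give the description requested in \cite[Section~3]{BMW}.

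\begin{theorem}[Kullback--Leibler divergence]\label{t:KL}
Let $f(x)=\sum_j(x_j\ln x_j-x_j)$, so that $U$ is the open positive orthant. Then
the following are equivalent.
\begin{enumerate}
\item[{\rm(i)}] $C$ is right Chebyshev.
\item[{\rm(ii)}] $C$ is closed relative to $U$, and for all $a,b\in C$ there is
$z\in C$ with
\begin{equation}\label{eq:KL}
z_j\geq\sqrt{a_jb_j}\quad(1\leq j\leq J)\qquad\text{and}\qquad
\sum_jz_j\leq\sum_j\frac{a_j+b_j}{2}.
\end{equation}
\item[{\rm(iii)}] $C$ is closed relative to $U$, and any two points of $C$ are
joined by a path $\gamma$ in $C$ such that each $\ln\gamma_j$ is concave and
$\sum_j\gamma_j$ is convex.
\end{enumerate}
\end{theorem}
\begin{proof}
Each condition implies that $C$ is closed relative to $U$. Then $\nabla f(C)$ is
closed in $U^*=\RR^J$, so $C$ is right boundedly compact. Up to a term that depends
only on $x$, the distance $D(x,c)$ equals $\sum_jc_j-\sum_jx_j\ln c_j$. An affine
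function of $x$ is nonnegative on $U$ if and only if its constant term and all its
coefficients are nonnegative. Hence right midpoints are described by
\eqref{eq:KL}, and right convex paths are the paths in (iii). Now apply
Theorem~\ref{t:right}.
\end{proof}

Both the arithmetic mean and the coordinatewise geometric mean of $a$ and $b$
satisfy \eqref{eq:KL}. This accounts for the two kinds of examples in
\cite[Section~3]{BMW}. If $C$ consists of probability vectors, the second inequality
in \eqref{eq:KL} is automatic. So the log-likelihood $c\mapsto\sum_jx_j\ln c_j$ has a
unique maximizer over a relatively closed model $C$, for every $x>0$, exactly when
the geometric mean of any two members of $C$ is dominated by a member of $C$.

Finally, we ask when the Bunt--Motzkin theorem holds unchanged for right
projections. We use the local form of the fundamental theorem of projective
geometry.

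\begin{fact}[see {\cite[Section~2]{AFM}}]\label{f:proj}
Let $J\geq2$, and let $\Omega\subset\RR^J$ be nonempty, open and convex. Let
$F\colon\Omega\to\RR^J$ be injective, with $F([x,x'])=[F(x),F(x')]$ for all
$x,x'\in\Omega$. Then $F(x)=(Ax+b)/(\scal{c}{x}+\delta)$ for a matrix $A$, vectors
$b,c$ and a scalar $\delta$, and the denominator has no zero in $\Omega$.
\end{fact}

\begin{lemma}\label{l:quad}
If $J\geq2$ and $\nabla f$ maps every segment in $U$ onto a convex set, then $f$ is
a quadratic polynomial on $\RR^J$ with positive definite Hessian.
\end{lemma}
\begin{proof}
A convex set homeomorphic to $[0,1]$ is a segment, and the homeomorphism matches
the endpoints. So Fact~\ref{f:proj} applies to $F=\nabla f$, and $F$ is smooth.
Differentiating $(\scal{c}{x}+\delta)F(x)=Ax+b$ gives
\[
(\scal{c}{x}+\delta)\nabla^2f(x)+F(x)c^{T}=A .
\]
The Hessian is symmetric, so $F(x)c^T-cF(x)^T=A-A^T$ for every $x\in U$. If
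$c\neq0$, all differences $F(x)-F(x')$ are therefore multiples of $c$. This is
impossible, because $F(U)$ is open and $J\geq2$. Hence $\nabla f$ is affine on $U$.
By essential smoothness $U$ has no boundary point, so $U=\RR^J$. Strict convexity
makes the constant Hessian positive definite.
\end{proof}

\begin{theorem}\label{t:quad}
For $J\geq2$, the following are equivalent.
\begin{enumerate}
\item[{\rm(i)}] $f$ is a quadratic polynomial on $\RR^J$.
\item[{\rm(ii)}] Every right Chebyshev set is convex.
\item[{\rm(iii)}] $\dom f=\RR^J$, and every nonempty closed convex set is right
Chebyshev.
\end{enumerate}
\end{theorem}
\begin{proof}
If (i) holds, then $\nabla f$ is an affine bijection of $\RR^J$, and
Corollary~\ref{c:full}(i) gives (ii) and (iii).

(ii)$\Rightarrow$(i): Every compact segment in $U^*$ is left Chebyshev for $f^*$.
So its image under $\nabla f^*$ is right Chebyshev for $f$, and hence convex. By
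Lemma~\ref{l:quad}, $f^*$ is quadratic with positive definite Hessian, and then so
is $f$.

(iii)$\Rightarrow$(i): By Corollary~\ref{c:full}(i), $\nabla f$ maps segments onto
convex sets. Apply Lemma~\ref{l:quad}.
\end{proof}

\end{document}
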